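\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\Delta}
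\newcommand{\hZ}{\widehat{Z}}
\newcommand{\oGf}{\overline{\Gamma}_f}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

\begin{document}
\title{The Whittaker functor as translation to the wall, for all weights.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every block of the thick category $\cO$ of a complex semisimple Lie algebra, and for every character of the nilradical, the Whittaker functor is a translation to the wall up to equivalences of categories. The translation takes place over the reductive Lie algebra attached to the integral roots of the block, and this change of Lie algebra cannot be avoided. In particular the equivalence of Mili\v{c}i\'{c} and Soergel extends to all central characters. We also show that the same functor computes the generalized Whittaker functionals on any module that is finitely generated over the opposite nilradical.
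\end{abstract}

\maketitle

\section{Introduction}
Fix a complex semisimple Lie algebra $\g=\n_-\oplus\h\oplus\n$, with enveloping algebra $U$, center $Z\subset U$ and Weyl group $W$. A character $f:U(\n)\to\C$ determines a category $\cN^f$ of Whittaker modules and a parabolic subgroup $W_f\subset W$. For a $\g$-module $V$ write $\Gamma_f(V)$ for the largest submodule on which $\Ker f$ is locally nilpotent. Backelin's Whittaker functor \cite{Bac} is
$$\oGf:\cO\to\cN^f,\qquad \oGf(M)=\Gamma_f(\overline M),$$
where $\overline M$ is the product of the weight spaces of $M$. The same formula defines it on the thick category $\cO'\supset\cO$.

Arias and Backelin \cite{AB} proved that on a regular integral block of $\cO$ this functor is a translation to the wall, composed with two equivalences that come from Harish-Chandra bimodules. Chen, Cheng and Mazorchuk \cite{CCM} extended the comparison with bimodules to all integral blocks and to Lie superalgebras of type I; see also \cite{CC}. These results rest on the equivalence of Mili\v{c}i\'{c} and Soergel \cite{MS}. It requires a weight with stabilizer $W_f$ that differs from the given weight $\lambda$ by an integral weight, and this forces $W_f$ to lie in the integral Weyl group $W_{[\lambda]}$. Without that condition the multiplicities \cite{Bac}, \cite{Zh} and the block decomposition \cite{CW} of $\cN^f$ are known, but we know of no such description of the blocks or of the functor.

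\medskip

Here we remove all assumptions on $\lambda$ and $f$. Let $\g'$ be the reductive Lie algebra with Cartan subalgebra $\h$ whose roots are the integral roots of $\lambda$. Choose dominant integral weights $\lambda',\mu,\nu$ of $\g'$ with stabilizers $W_\lambda$, $W_f\cap W_{[\lambda]}$ and $\{e\}$. Theorem \ref{main} says that on the block $\cO'(\lambda)$ the Whittaker functor is isomorphic to a composition
$$\cO'(\lambda)\overset{\kappa}{\longrightarrow}{}_{\lambda'}\cH_{\nu}\xrightarrow{(\Theta^\mu_\nu)^r}{}_{\lambda'}\cH_{\mu}\overset{\sigma}{\longrightarrow}\cN^f(\lambda).$$
The two middle terms are blocks of Harish-Chandra bimodules over $\g'$, the middle arrow is translation to the wall on the right, and $\kappa$ and $\sigma$ are equivalences. For regular integral $\lambda$ we recover the theorem of \cite{AB}, see Remark \ref{recover}. An example in type $G_2$ shows that the statement becomes false if one insists on translation functors of $\g$, see Remark \ref{G2}.

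We then leave category $\cO$. Let $M$ be any $\g$-module that is finitely generated over $U(\n_-)$, for instance a Harish-Chandra module of a real form or a Whittaker module for another character. Theorem \ref{functionals} says that the generalized Whittaker functionals on $M$ form the module obtained by applying $\oGf$ to the dual of the Jacquet module of $M$. So these too are computed by translation to the wall. For Harish-Chandra modules, comparisons of this kind go back to Goodman and Wallach \cite{GW} and Matumoto \cite{Ma1}, \cite{Ma2}; see also \cite{Abe}. Our proof uses their idea of summing a formal series, together with regular singular differential equations as in \cite{CM}.

As a consequence of Theorem \ref{main}, the Jacquet functor is both left and right adjoint to $\oGf$ on each block of $\cO'$, Corollary \ref{adjoints}. This gives a direct construction of the adjoints that were found in \cite{AB} by transport of structure.

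\medskip

The idea of the proof of Theorem \ref{main} is as follows. Since no wall for $\g$ is available, we do not use projective functors as in \cite{AB}. We list three properties of translation to the wall and check that $\oGf$ has them. The main point is an action of an invariant ring on $\cN^f(\lambda)$, which we build from the center of a Levi subalgebra. We then show that the three properties determine both the functor and its target. This step follows Soergel's method \cite{S90} of comparing categories through their projective objects, so for non-integral $\lambda$ we obtain $\sigma$ from Soergel bimodules and not from a tensor product formula. Related geometric ideas, which we do not use, are the averaging functors of \cite{BY}, \cite{CD} and the endoscopy of \cite{LY}.

\section{Preliminaries.}
This section fixes notation and states the results that we quote.

\subsection{Root data}
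Let $\Phi\supset\Phi^+$ be the roots and the positive roots, put $\fb=\h\oplus\n$, and write $w\cdot\lambda=w(\lambda+\rho)-\rho$. A weight $\lambda$ is \emph{dominant} if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{<0}$ for all $\alpha\in\Phi^+$. Fix a dominant $\lambda$. Its integral roots $\Phi_{[\lambda]}=\{\alpha\mid\langle\lambda,\alpha^\vee\rangle\in\Z\}$ form a root system with positive roots $\Phi_{[\lambda]}\cap\Phi^+$ and Weyl group
$$W_{[\lambda]}=\{w\in W\mid w\cdot\lambda-\lambda\in\Z\Phi\}.$$
The stabilizer $W_\lambda$ is a standard parabolic subgroup of $W_{[\lambda]}$. Put $\Xi=W_{[\lambda]}\cdot\lambda$ and let $\xi_0$ be its lowest element. For a standard parabolic subgroup $W_I\subset W_{[\lambda]}$ let $\Xi_I\subset\Xi$ consist of the weights that are lowest in their $W_I$-orbit.

Let $\g'$ be the reductive Lie algebra with Cartan subalgebra $\h$, roots $\Phi_{[\lambda]}$, and the same coroots and positive roots. It need not be a subalgebra of $\g$. Every standard parabolic subgroup of $W_{[\lambda]}$ is the stabilizer, for the dot-action of $\g'$, of a dominant integral weight of $\g'$. We always take such weights to vanish on the center of $\g'$. Sections \ref{secO} and \ref{secHC} apply to $\g'$ as well, since its center only contributes commuting nilpotent operators.

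Let $\fl\supset\h$ be the Levi subalgebra whose simple roots are those on whose root vectors $f$ is nonzero. Its Weyl group is $W_f$, and we put $\fp=\fl+\fb$. The group $W_f\cap W_{[\lambda]}$ is the integral Weyl group of $\lambda$ for $\fl$, so it is a standard parabolic subgroup of $W_{[\lambda]}$. We write $\gamma:Z\to S(\h)$ and $\gamma_\fl:Z(\fl)\to S(\h)$ for the Harish-Chandra maps, normalized so that $\gamma(z)(\eta)$ is the scalar by which $z$ acts on a vector of highest weight $\eta$.

\subsection{Category $\cO$.}\label{secO}
Let $\cO'$ be the category of finitely generated $\g$-modules that are locally finite over $\fb$. Each $M\in\cO'$ is the sum of its finite dimensional generalized weight spaces $M^\eta$, and we put $\overline M=\prod_\eta M^\eta$. For any $\g$-module $V$ let $V^\star$ be its full linear dual, on which $\g$ acts through the Chevalley anti-involution $u\mapsto u^t$. For $M\in\cO'$ let $M^\vee\subset M^\star$ be the restricted dual, so that $\overline M=(M^\vee)^\star$. Write $\D_\eta$ and $L_\eta$ for Verma modules and their simple quotients. The block $\cO'(\lambda)$ consists of the modules whose composition factors are among the $L_\xi$, $\xi\in\Xi$. Every block of $\cO'$ is of this form.

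An \emph{action} of a commutative $\C$-algebra on a category is a homomorphism to the natural endomorphisms of the identity functor. A functor is \emph{linear} if it respects the given actions. Let $A$ be the completion of $S(\h)$ at $0$, with maximal ideal $\fm$. It acts on $\cO'$ by \emph{monodromy}: $h\in\h$ acts on $M^\eta$ as $h-\eta(h)$. The objects killed by $\fm$ form $\cO$. The map $z\mapsto\gamma(z)(\lambda+\,\cdot\,)$ identifies the completion $\hZ$ of $Z$ at the central character of $\lambda$ with $A^{W_\lambda}$. Thus $A\otimes\hZ$ acts on $\cO'(\lambda)$.

\subsubsection{Pro-objects}
See \cite{Ga}. Let $\cC$ be a $\C$-linear abelian category with objects of finite length, finite dimensional Hom spaces and finitely many simple objects. In the abelian category of pro-objects of $\cC$ each simple $L$ has a projective cover $Q_L$, and $\dim\Hom(Q_L,N)=[N:L]$ for $N\in\cC$. A pro-object $X$ is projective if and only if $\Hom(X,-)$ is exact on $\cC$. Exact functors and adjunctions extend to pro-objects. For $Q=\bigoplus_LQ_L$ the functor $\Hom(Q,-)$ is exact and faithful. If $\End(Q)$ is noetherian, it identifies $\cC$ with the finite dimensional right $\End(Q)$-modules. By a \emph{projective} we mean a finite direct sum of the $Q_L$.

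\subsubsection{Soergel's functor}
The deformed Verma module of highest weight $\eta$ is $U\otimes_{U(\fb)}A$, where $h\in\h$ acts on $A$ as $\eta(h)+h$. Let $\D^n_\eta$ be its reduction modulo $\fm^n$. The projective cover of $L_\xi$ is the system $(P_\xi/\fm^nP_\xi)_n$, where $P_\xi$ is Soergel's deformed projective, a $U\otimes A$-module with a finite filtration by deformed Verma modules. The spaces $\Hom(P_\xi,P_\eta)$ are finite over $A$. Put $\V=\Hom(P_{\xi_0},-)$, regarded as a functor to $A\otimes\hZ$-modules.

\begin{proposition}[\cite{S90}, \cite{S08}, \cite{F}]\label{soergel}
Let $\lambda$ be any dominant weight.

a) The map $A\otimes\hZ\to\End(P_{\xi_0})$ is surjective.

b) $\V$ is fully faithful on projectives.

c) The $A\otimes A^{W_\lambda}$-module $\V P_{x\cdot\lambda}$ depends, up to isomorphism, only on $x$, on $W_\lambda$ and on the Coxeter group $W_{[\lambda]}$ with its action on $\h$.
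\end{proposition}
The modules in c) are the indecomposable summands of the bimodules $A\otimes_{A^{s_1}}\cdots\otimes_{A^{s_k}}A$, restricted to $A\otimes A^{W_\lambda}$, where the $s_i$ are simple reflections of $W_{[\lambda]}$. If $\lambda'$ is a dominant integral weight of $\g'$ with stabilizer $W_\lambda$, then b) and c) give an $A\otimes A^{W_\lambda}$-linear equivalence
\begin{equation}\label{eps}
\epsilon:\cO'(\lambda)\isoto\cO'_{\g'}(\lambda'),\qquad \epsilon(L_{x\cdot\lambda})\cong L_{x\cdot\lambda'}.
\end{equation}
The bijection $x\cdot\lambda\mapsto x\cdot\lambda'$ respects the subsets $\Xi_I$.

\subsection{Whittaker modules and functor.}
The category $\cN^f$ consists of the finitely generated $\g$-modules $N$ that are locally finite over $Z$ and satisfy $\Gamma_f(N)=N$. Put $Y=U(\fl)\otimes_{U(\n\cap\fl)}\C_f$, and let $\C_\eta$ be the character $z\mapsto\gamma_\fl(z)(\eta)$ of $Z(\fl)$. The standard Whittaker module is
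$$\D_\eta(f)=U\otimes_{U(\fp)}(Y\otimes_{Z(\fl)}\C_\eta).$$
It depends only on $W_f\cdot\eta$.

\begin{proposition}[\cite{McD}, \cite{MS}, \cite{Bac}]\label{backelin}
a) Objects of $\cN^f$ have finite length and are locally finite over $Z(\fl)$. Each $\D_\eta(f)$ has a unique simple quotient $L_\eta(f)$, and these classify the simple objects by $W_f$-orbits in $\h^*$.

b) For every $\eta\in\h^*$ we have $\oGf(\D_\eta)\cong\D_\eta(f)$. Moreover $\oGf(L_\eta)\cong L_\eta(f)$ if $\langle\eta+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\fl$, and $\oGf(L_\eta)=0$ otherwise.
\end{proposition}
Let $\cN^f(\lambda)$ consist of the objects whose composition factors are among the $L_\xi(f)$, $\xi\in\Xi$. These categories are the blocks of $\cN^f$, see \cite{CW}.

\subsubsection{The Jacquet functor}
See \cite[Ch.~4]{W}. Let $H\in\h$ take the value $-1$ on all simple roots. It defines a grading of $U(\n_-)$, which is generated in degree one. Let $M$ be a $\g$-module that is finitely generated over $U(\n_-)$. For $c\in\C$ the generalized $c$-eigenspace of $H$ on $M/\n_-^jM$ is independent of $j\gg0$; call it $M_c$. Then $\varprojlim_jM/\n_-^jM=\prod_cM_c$ is a $\g$-module, and the \emph{Jacquet module} $\J M=\bigoplus_cM_c$ belongs to $\cO'$. It satisfies $\Gamma_0(M^\star)=(\J M)^\vee$, where $0$ is the trivial character. We write $\J_\lambda M$ for its component in $\cO'(\lambda)$. An element $m\in M$ has components $m_c\in M_c$, and
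\begin{equation}\label{shift}
(ym)_c=y\,m_{c-j}\qquad\text{for } y\in\g \text{ with } [H,y]=jy.
\end{equation}

Let $\fk\subset U(\n_-)$ be the kernel of $u\mapsto f(u^t)$. Then $\Gamma_f(M^\star)=\bigcup_k(M/\fk^kM)^*$ is the module of \emph{generalized Whittaker functionals} on $M$. The augmentation ideal of $U(\n_-)$ has the Artin--Rees property, and $\fk$ is its image under an automorphism. Hence $\J$ and $M\mapsto\Gamma_f(M^\star)$ are exact. In particular $\oGf$ is exact on $\cO'$, and by Proposition \ref{backelin} it maps $\cO'(\lambda)$ to $\cN^f(\lambda)$.

\subsection{Harish-Chandra bimodules.}\label{secHC}
Let $\lambda',\mu,\nu$ be dominant integral weights of $\g'$, with $\nu$ regular. Let ${}_{\lambda'}\cH_\mu$ be the category of finitely generated ad-finite $U(\g')$-bimodules, with trivial adjoint action of the center of $\g'$, that have \emph{generalized} central characters $\lambda'$ on the left and $\mu$ on the right. The two completed centers give an action of $A^{W_\mu}\otimes A^{W_{\lambda'}}$ on it.

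The translation functors $\Theta^\mu_\nu$ and $\Theta^\nu_\mu$ are exact and biadjoint, and $\Theta^\mu_\nu\Theta^\nu_\mu$ is a direct sum of $|W_\mu|$ copies of the identity. We write $(\Theta^\mu_\nu)^r$ for translation applied to the right module structure. The Chevalley anti-involution gives an equivalence $s:{}_{\lambda'}\cH_\mu\to{}_\mu\cH_{\lambda'}$ that exchanges left and right translation.

\begin{proposition}[\cite{BG}, \cite{S86}, {\cite[Kap.~6]{J}}]\label{BG}
a) The functor $F(M)=\varinjlim_n\Hom_\C(\D^n_\nu,M)_{adf}$ of ad-finite maps is an equivalence $\cO'_{\g'}(\lambda')\to{}_{\lambda'}\cH_\nu$. It commutes with left translation.

b) For $\xi\in W_{[\lambda]}\cdot\lambda'$ the bimodule $(\Theta^\mu_\nu)^rF(L_\xi)\cong\Hom_\C(\D_\mu,L_\xi)_{adf}$ is simple if $\xi$ is lowest in its $W_\mu$-orbit, and zero otherwise. Each simple object of ${}_{\lambda'}\cH_\mu$ arises exactly once in this way.
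\end{proposition}

\section{The main results.}
From now on $\lambda$ is an arbitrary dominant weight and $f$ an arbitrary character. We put
$$W_I=W_f\cap W_{[\lambda]},\qquad d=|W_I|,\qquad R=A^{W_I}.$$
Then $A$ is a free $R$-module of rank $d$, with a basis that contains $1$. We choose dominant integral weights $\lambda',\mu,\nu$ of $\g'$ with stabilizers $W_\lambda$, $W_I$ and $\{e\}$, and we put $\kappa=F\circ\epsilon:\cO'(\lambda)\isoto{}_{\lambda'}\cH_\nu$.

\subsection{Wall functors}
Let $\cC$ be a $\C$-linear abelian category with objects of finite length, finite dimensional Hom spaces and an action of $R\otimes\hZ$. We call $\Gamma:\cO'(\lambda)\to\cC$ a \emph{wall functor} if:
\begin{itemize}
\item[(W1)] $\Gamma$ is exact and $R\otimes\hZ$-linear, and it has an exact left adjoint $\Gamma^L$.
\item[(W2)] The $\Gamma L_\xi$ with $\xi\in\Xi_I$ are the simple objects of $\cC$, each occurring once, and $\Gamma L_\xi=0$ for $\xi\notin\Xi_I$.
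\item[(W3)] $[\Gamma\Gamma^LN]=d\,[N]$ in the Grothendieck group, for all $N\in\cC$.
\end{itemize}
By adjunction $\Gamma^L$ is then $R\otimes\hZ$-linear. It is exact and by (W3) kills no simple object, so it is faithful, also on pro-objects.

\begin{lemma}\label{standard}
The module $\D_\eta(f)$ is free of finite rank over $U(\n_-)$, and
$$[\J\D_\eta(f)]=\sum_{w\in W_f}[\D_{w\cdot\eta}].$$
In particular every object of $\cN^f$ is finitely generated over $U(\n_-)$.
\end{lemma}
\begin{proof}
The argument is essentially in \cite{K}; compare \cite{BR}. By PBW we have $Y\cong U(\n_-\cap\fl)\otimes S(\h)$, which we filter by the degree in $S(\h)$. An element $z\in Z(\fl)$ acts on the associated graded space by the leading term of $\gamma_\fl(z)$. As $S(\h)$ is free over its $W_f$-invariants, $Y$ is free of rank $|W_f|$ over $U(\n_-\cap\fl)\otimes Z(\fl)$. Hence $N=\D_\eta(f)$ is free of rank $|W_f|$ over $U(\n_-)$.

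Since $z-\gamma_\fl(z)\in(\n_-\cap\fl)U(\fl)$, we have $N/\n_-N\cong S(\h)\otimes_{Z(\fl)}\C_\eta$. The generalized weights of this space, with multiplicity, are the $w\cdot\eta$ for $w\in W_f$. By freeness the character of $\J N$ is the product of the characters of $U(\n_-)$ and $N/\n_-N$, which gives the formula. The last claim follows from Proposition \ref{backelin} a).
\end{proof}

\begin{proposition}\label{whitwall}
There is an action of $R$ on $\cN^f(\lambda)$ for which $\oGf:\cO'(\lambda)\to\cN^f(\lambda)$ is a wall functor. Its left adjoint is $\J_\lambda$.
\end{proposition}
\begin{proof}
\emph{The adjoint.} Let $N\in\cN^f(\lambda)$ and $M\in\cO'(\lambda)$. A map from $N$ to any module lands in $\Gamma_f$ of that module, and a map from $M^\vee$ lands in $\Gamma_0$. Hence
\begin{align}\label{adj}
\Hom(N,\oGf M)&=\Hom(N,(M^\vee)^\star)=\Hom(M^\vee,N^\star)\\
&=\Hom(M^\vee,(\J N)^\vee)=\Hom(\J N,M)=\Hom(\J_\lambda N,M).\notag
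\end{align}
The second equality holds because both sides are the space of contravariant pairings of $N$ with $M^\vee$. So $\J_\lambda$ is an exact left adjoint.

\medskip\noindent
\emph{(W2) and (W3).} For $\eta\in\lambda+\Z\Phi$ and $w\in W_f$ we have
\begin{equation}\label{coset}
w\cdot\eta\in\lambda+\Z\Phi\iff w\in W_I.
\end{equation}
With Proposition \ref{backelin} this gives (W2). With Lemma \ref{standard} it gives $[\J_\lambda\D_\xi(f)]=\sum_{w\in W_I}[\D_{w\cdot\xi}]$ for $\xi\in\Xi$, and $\oGf$ maps this class to $d\,[\D_\xi(f)]$. The Verma modules span the Grothendieck group of $\cO'(\lambda)$, so by (W2) the $\D_\xi(f)$ span that of $\cN^f(\lambda)$. This proves (W3). In particular $\J_\lambda$ is faithful, so the unit $N\to\oGf\J_\lambda N$ is injective.

\medskip\noindent
\emph{The action of $R$.} Linearity over $\hZ$ is clear. Call an $\fl$-module \emph{admissible} if it is the sum of its generalized eigenspaces for $Z(\fl)$ and all eigenvalues are of the form $\C_\eta$ with $\eta\in\lambda+\Z\Phi$. Let $a\in R$. By \eqref{coset} the stabilizer of such an $\eta$ in $W_f$ lies in $W_I$, so it fixes the formal function $\eta+t\mapsto a(t)$. This function is therefore an element of the completion of $Z(\fl)$ at $\C_\eta$. Again by \eqref{coset}, that element depends only on $\C_\eta$ and not on $\eta$. Letting these elements act on the generalized eigenspaces, we get an operator $a^\fl$ on every admissible module. It commutes with all $\fl$-homomorphisms, and $a\mapsto a^\fl$ is an algebra homomorphism.

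Every $M\in\cO'(\lambda)$ is admissible, since each nonzero generalized eigenspace contains a highest weight vector for $\fl$. We claim that $a^\fl$ is the monodromy operator $a$ on $M$. It suffices to check this for $M=P/\fm^nP$ with $P=P_\xi$. The operators $a^\fl$ for varying $n$ define an $A$-linear $\fl$-endomorphism of $P$. Let $v\in P$ have weight $\eta$ and be killed by $\n\cap\fl$. Then $z\in Z(\fl)$ acts on $v$ by $\gamma_\fl(z)(\eta+\,\cdot\,)\in A$, so $a^\fl v=av$. Over the fraction field $K$ of $A$ all weights are generic. Thus $P\otimes_AK$ is a direct sum of simple Verma modules for $\fl\otimes K$, and it is generated over $U(\fl)\otimes K$ by such vectors $v$. Since $P$ is torsion free over $A$, the claim follows.

The algebra $Z(\fl)$ acts on $\overline M$ componentwise, and it acts locally finitely on $\oGf M$. If $v\in\oGf M$ is killed by a power of a maximal ideal of $Z(\fl)$, then the same power kills all components of $v$. Hence $\oGf M$ is admissible and $a^\fl$ acts on it componentwise. By the claim $a^\fl=\oGf(a)$ on $\oGf M$, and this is a $\g$-endomorphism. Every $N\in\cN^f(\lambda)$ embeds in some $\oGf M$, so $N$ is admissible and $a^\fl$ is a $\g$-endomorphism of $N$. Thus $a\mapsto a^\fl$ is an action of $R$ on $\cN^f(\lambda)$ for which $\oGf$ is linear.
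\end{proof}

\begin{lemma}\label{transwall}
The functor $(\Theta^\mu_\nu)^r\circ\kappa:\cO'(\lambda)\to{}_{\lambda'}\cH_\mu$ is a wall functor, where $R=A^{W_\mu}$ acts through the right center.
\end{lemma}
\begin{proof}
By \eqref{eps} we may replace $\kappa$ by $F$. The left adjoint $F^{-1}(\Theta^\nu_\mu)^r$ is exact, and (W2), (W3) and linearity over $\hZ$ follow from Section \ref{secHC}. Since $\Theta^\mu_\nu\D^n_\nu\cong\D^n_\mu$ compatibly in $n$, we have
$$(\Theta^\mu_\nu)^rF(M)\cong\varinjlim_n\Hom_\C(\D^n_\mu,M)_{adf}.$$
For a finite dimensional simple module $E$ on which the center of $\g'$ acts trivially, the monodromy $a$ on $E\otimes\D^n_\mu$ is $1\otimes a$. So every ad-finite map $\D^n_\mu\to M$ commutes with monodromy. The completed center $A^{W_\mu}$ acts on $\D^n_\mu$ by monodromy, and this proves linearity over $R$.
\end{proof}

\subsection{Uniqueness of wall functors}
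Let $\Gamma:\cO'(\lambda)\to\cC$ be a wall functor. For $\xi\in\Xi_I$ let $Q_\xi$ be the projective cover of $\Gamma L_\xi$. Put $\UU=\Hom(Q_{\xi_0},-)$, regarded as a functor to $R\otimes\hZ$-modules.

\begin{lemma}\label{struktur}
a) $\Gamma^LQ_\xi\cong P_\xi$.

b) There is an isomorphism $A\otimes_R\UU\cong\V\Gamma^L$ of functors to $A\otimes\hZ$-modules.

c) $\UU$ is fully faithful on projectives.
\end{lemma}
\begin{proof}
a) The functor $\Hom(\Gamma^LQ_\xi,-)=\Hom(Q_\xi,\Gamma-)$ is exact. By (W2) its value on $L_\eta$ has dimension $\delta_{\xi\eta}$.

\medskip\noindent
b) Identify $P_{\xi_0}$ with $\Gamma^LQ_{\xi_0}$ and define
$$\beta_N:A\otimes_R\UU N\to\V\Gamma^LN,\qquad a\otimes\phi\mapsto a\,\Gamma^L(\phi).$$
Both sides are exact in $N$ and commute with inverse limits, so it suffices to treat simple $N$. By (W2) and (W3),
$$\dim\V\Gamma^LN=[\Gamma^LN:L_{\xi_0}]=[\Gamma\Gamma^LN:\Gamma L_{\xi_0}]=d\dim\UU N.$$
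So the two sides have the same dimension, and they vanish unless $N=\Gamma L_{\xi_0}$. In that case let $\pi:Q_{\xi_0}\to N$ be the projective cover. As $\Gamma^L\pi$ is surjective, every map $P_{\xi_0}\to\Gamma^LN$ is $\Gamma^L\pi$ composed with an endomorphism of $P_{\xi_0}$. By Proposition \ref{soergel} a) it lies in the image of $\beta_N$.

\medskip\noindent
c) Put $Q=\bigoplus_{\xi\in\Xi_I}Q_\xi$ and
$$B=\End(Q),\qquad B_1=\End_{R\otimes\hZ}(\UU Q),\qquad B_2=\End(\Gamma^LQ).$$
By a), b) and Proposition \ref{soergel} b),
$$B_2\cong\End_{A\otimes\hZ}(A\otimes_R\UU Q)=A\otimes_RB_1,$$
and $\Gamma^L:B\to B_2$ becomes $b\mapsto1\otimes\UU(b)$. This map is injective. So $B\subset B_1\subset B_2$, and all three rings are finite over $R$. Moreover $B_2\cong B_1^{\,d}$ as left $B$-modules.

Let $N$ be the direct sum of the simple objects of $\cC$ and $\fr$ the radical of $B$, so that $\Hom(Q,N)=B/\fr$. Generators of $\fr$ as a right ideal give a presentation $Q^m\to Q\to N\to0$. Applying the exact functor $\Hom(\Gamma^LQ,\Gamma^L-)$ to it, we get
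$$\Hom(\Gamma^LQ,\Gamma^LN)=B_2/\fr B_2\cong(B_1/\fr B_1)^d.$$
The left hand side is $\Hom(Q,\Gamma\Gamma^LN)$, which has dimension $d\dim B/\fr$ by (W3). Hence $\dim B_1/\fr B_1=\dim B/\fr$.

The map $\Gamma^L:\Hom(Q,N)\to\Hom(\Gamma^LQ,\Gamma^LN)$ is injective and factors through $B/\fr\to B_1/\fr B_1$. The latter map is therefore bijective. Thus $B_1=B+\fr B_1$, and $B_1=B$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{unique}
Let $\Gamma_i:\cO'(\lambda)\to\cC_i$, $i=1,2$, be wall functors. There is an $R\otimes\hZ$-linear equivalence $\sigma:\cC_1\to\cC_2$ with $\sigma\Gamma_1\cong\Gamma_2$. Every $R\otimes\hZ$-linear equivalence that takes $\Gamma_1L_{\xi_0}$ to $\Gamma_2L_{\xi_0}$ is isomorphic to $\sigma$.
\end{proposition}
\begin{proof}
By Lemma \ref{struktur} a) and b) we have isomorphisms of $R\otimes\hZ$-modules
\begin{equation}\label{copies}
(\UU_1Q_{1,\xi})^d\cong\V P_\xi\cong(\UU_2Q_{2,\xi})^d,\qquad\xi\in\Xi_I.
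\end{equation}
By c) the modules $\UU_iQ_{i,\xi}$ have local endomorphism rings, so $\UU_1Q_{1,\xi}\cong\UU_2Q_{2,\xi}$ by Krull--Schmidt. Using c) again, we obtain a linear equivalence $\sigma$ between the two categories of projectives with $\UU_2\sigma\cong\UU_1$. The ring $B$ above is noetherian, so $\sigma$ extends to an equivalence $\cC_1\to\cC_2$.

On projectives we have
$$\V\Gamma_2^L\sigma\cong A\otimes_R\UU_2\sigma\cong A\otimes_R\UU_1\cong\V\Gamma_1^L.$$
By Proposition \ref{soergel} b) this gives $\Gamma_2^L\sigma\cong\Gamma_1^L$ on projectives, and by right exactness on all of $\cC_1$. Passing to right adjoints gives $\sigma^{-1}\Gamma_2\cong\Gamma_1$.

If $\sigma'$ is another equivalence as in the statement, then $\sigma'Q_{1,\xi_0}\cong Q_{2,\xi_0}$. Hence $\UU_2\sigma'\cong\UU_1\cong\UU_2\sigma$. By Lemma \ref{struktur} c), $\sigma'\cong\sigma$ on projectives and therefore everywhere.
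\end{proof}

\begin{theorem}\label{main}
For every dominant weight $\lambda$ and every character $f$ there is an equivalence $\sigma:{}_{\lambda'}\cH_\mu\isoto\cN^f(\lambda)$ such that
$$\oGf\;\cong\;\sigma\circ(\Theta^\mu_\nu)^r\circ\kappa\qquad\text{on }\cO'(\lambda).$$
Up to isomorphism, $\sigma$ is the only $R\otimes\hZ$-linear equivalence that takes $(\Theta^\mu_\nu)^r\kappa(L_{\xi_0})$ to $L_{\xi_0}(f)$.
\end{theorem}
\begin{proof}
Both $\oGf$ and $(\Theta^\mu_\nu)^r\kappa$ are wall functors, by Proposition \ref{whitwall} and Lemma \ref{transwall}. Apply Proposition \ref{unique}.
\end{proof}

\begin{cor}\label{blocks}
a) The block $\cN^f(\lambda)$ is equivalent to the category of finite dimensional right modules over $\End_{R\otimes\hZ}\big(\bigoplus_{\xi\in\Xi_I}\V P_\xi\big)$. It depends only on the action of the Coxeter group $W_{[\lambda]}$ on $\h$ and on the subgroups $W_\lambda$ and $W_f\cap W_{[\lambda]}$.

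b) If $\lambda$ is regular, then $\oGf\cong\sigma_1\circ\Theta^\mu_\nu\circ\kappa_1$ for equivalences $\kappa_1:\cO'(\lambda)\to\cO'_{\g'}(\nu)$ and $\sigma_1:\cO'_{\g'}(\mu)\to\cN^f(\lambda)$. Under $\sigma_1$ the singular block of $\mu$ in the BGG category of $\g'$ corresponds to the modules in $\cN^f(\lambda)$ on which $Z$ acts by scalars.
\end{cor}
\begin{proof}
a) By \eqref{copies} and Lemma \ref{struktur} c), this algebra is a matrix algebra over $\End(Q)$. Now use Proposition \ref{soergel} c).

b) Take $\lambda'=\nu$ and put $\kappa_1=F^{-1}s\kappa$ and $\sigma_1=\sigma sF$. As in the proof of Lemma \ref{transwall}, $F$ turns monodromy into the action of the right center. Hence $\sigma_1$ turns monodromy into the action of $\hZ=A$, and it matches the objects killed by $\fm$.
\end{proof}

\begin{remark}\label{recover}
Let $\lambda$ be regular and integral, so that $\g'=\g$, and take $\lambda'=\nu=\lambda$ and $\epsilon=\mathrm{id}$. The equivalence used in \cite{AB} is the functor $G_f(X)=\varprojlim_nX\otimes_U\D^n_\mu(f)$ of \cite{MS}. Here $\D^n_\mu(f)$ is defined like $\D_\mu(f)$, using the $n$-th power of the maximal ideal of $Z(\fl)$. The functor $G_f$ is $\hZ$-linear and is known to match the antidominant simple objects.

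It is also $R$-linear. Indeed, on $\D^n_\mu(f)$ the operator $a^\fl$ is the action of $a$ through the completed center, as one sees on the generator. For finite dimensional $E$, the operator $a^\fl$ on $E\otimes N$ is $1\otimes a^\fl$: this holds for $N=\oGf M$ because $E\otimes\oGf M\subset\oGf(E\otimes M)$, and hence for submodules. Finally $X\otimes_UN$ is a quotient of some $E\otimes N$. So $\sigma\cong G_f$, and the restriction of Theorem \ref{main} to $\cO$ is \cite[Theorem 1]{AB}.
\end{remark}

\begin{remark}\label{G2}
One cannot use $\g$ in place of $\g'$. Let $\g$ be of type $G_2$, let $W_f=W$ and let $\lambda=-\rho/2$. Exactly two positive coroots have even height, so $\Phi_{[\lambda]}$ is of type $A_1\times A_1$. The block has four simple modules, and $\oGf$ kills three of them. On the other hand, translation from a regular block of $\g$ to a weight $\mu_1$ leaves a fraction $1/|W_{\mu_1}|$ of the simple modules nonzero. Stabilizers of weights in type $G_2$ have order $1$, $2$ or $12$, never $4$.
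\end{remark}

\subsection{Whittaker functionals}
For $M\in\cO'$ we have $\Gamma_f(M^\star)=\oGf(M^\vee)$. We now extend this formula to all modules that are finitely generated over $U(\n_-)$. We begin with a statement in one variable.

Let $N$ be a finitely generated $\C[x]$-module with an operator $H$ such that $[H,x]=x$. Its $x$-adic completion is the product of the generalized eigenspaces $N_c$ of $H$. Put $N^\flat=\bigoplus_cN_c$, and write $m_c\in N_c$ for the components of $m\in N$.

\begin{lemma}\label{ode}
Let $l\geq1$ and let $\phi$ be a linear form on $N^\flat$ that vanishes on $(x-1)^lN^\flat$. Then $(\Sigma\phi)(m)=\sum_c\phi(m_c)$ converges absolutely for all $m\in N$. The map $\Sigma$ is a bijection
$$\big(N^\flat/(x-1)^lN^\flat\big)^*\isoto\big(N/(x-1)^lN\big)^*.$$
\end{lemma}
\begin{proof}
The torsion submodule $T\subset N$ is finite dimensional and $H$-stable. As $x$ raises the eigenvalues of $H$, it is nilpotent on $T$. So $T\subset N^\flat$, $N^\flat/T=(N/T)^\flat$ and $T=(x-1)^lT$. We may therefore assume that $N=\C[x]^n$ and $H=x\frac{d}{dx}+C(x)$, with $C$ a polynomial matrix.

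Lift a basis of generalized eigenvectors of $N/xN$ to vectors $v_i\in N_{c_i}\subset\C[[x]]^n$. The $x^jv_i$ with $c_i+j=c$ form a basis of $N_c$, so the $v_i$ form a $\C[x]$-basis of $N^\flat$. The matrix $V$ with columns $v_i$ is invertible over $\C[[x]]$. Since $N^\flat$ is $H$-stable, there is a polynomial matrix $D$ with
$$xV'=VD-CV,\qquad\text{and hence}\qquad x(V^{-1})'=V^{-1}C-DV^{-1}.$$
Any power series solution $y=\sum_jy_jx^j$ of a linear system $xy'=\big(\sum_{i=0}^rG_ix^i\big)y$ is entire. Indeed $(j-G_0)y_j=\sum_{i=1}^rG_iy_{j-i}$, so for large $j$ the norm of $y_j$ is at most a constant times $j^{-1}\max_{1\le i\le r}\|y_{j-i}\|$. Thus $V$ and $V^{-1}$ are entire.

For $m\in N$ we get $m=\sum_ig_i(x)v_i$, where $g=V^{-1}m$ has entire entries $g_i=\sum_jg_{ij}x^j$. Then $m_c=\sum_{c_i+j=c}g_{ij}x^jv_i$. The form $\phi$ is given by $\phi(p(x)v_i)=\sum_{k<l}a_{ik}\,p^{(k)}(1)$ for some constants $a_{ik}$. Hence the series converges absolutely, with sum $\sum_{i,k}a_{ik}\,g_i^{(k)}(1)$. So $\Sigma$ is the transpose of the map $N/(x-1)^lN\to N^\flat/(x-1)^lN^\flat$ given by the Taylor expansion of $V^{-1}$ at $1$. The Taylor expansion of $V$ gives the inverse map.
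\end{proof}

\begin{theorem}\label{functionals}
Let $M$ be a $\g$-module that is finitely generated over $U(\n_-)$. For every character $f$, the formula $(\Sigma\phi)(m)=\sum_c\phi(m_c)$ defines a natural isomorphism of $\g$-modules
$$\Sigma:\oGf\big((\J M)^\vee\big)\isoto\Gamma_f(M^\star).$$
Consequently, with the functors of Theorem \ref{main} chosen for each dominant $\lambda$,
$$\Gamma_f(M^\star)\;\cong\;\bigoplus_\lambda\sigma\circ(\Theta^\mu_\nu)^r\circ\kappa\,\big((\J_\lambda M)^\vee\big).$$
\end{theorem}
\begin{proof}
The source of $\Sigma$ is $\Gamma_f((\J M)^\star)$. For trivial $f$ the sums are finite and both sides are $(\J M)^\vee$. Otherwise choose $x\in\n_-$ of degree one with $f(x^t)=1$. Let $\fa$ be the kernel of the graded homomorphism $U(\n_-)\to\C[x]$ that sends $u$ of degree $j$ to $f(u^t)x^j$. Then $\fa\subset\fk$ and $U(\n_-)=\C[x]\oplus\fa$.

Fix $k$ and put $N=M/\fa^kM$. Both $H$ and $\n_-$ act on $N$. Since $U(\n_-)$ is noetherian, each $\fa^jM/\fa^{j+1}M$ is finitely generated over $U(\n_-)/\fa=\C[x]$. Hence so is $N$.

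For the same reason the graded algebra $U(\n_-)/\fa^k$ is a finitely generated left $\C[x]$-module. For given $l$, its elements of large degree are therefore divisible by $x^l$ on the left. So the $x$-adic and $\n_-$-adic topologies on $N$ coincide. Taking the generalized $c$-eigenspace of $M/(\n_-^jM+\fa^kM)$ for $j\gg0$, we find
$$N^\flat=\J M/\fa^k\J M,$$
compatibly with the components $m_c$.

Consider the linear forms on $N^\flat$, and those on $N$, that vanish on the image of some power of $x-1$. Both spaces are stable under $\n$, because $\operatorname{ad}x$ is nilpotent. By Lemma \ref{ode}, $\Sigma$ is a bijection between them, and by \eqref{shift} it commutes with $\n$. Since $x-1\in\fk$, it restricts to a bijection between the forms that vanish on the image of some power of $\fk$.

Since $\fa\subset\fk$, every element of $\Gamma_f(M^\star)$ or $\Gamma_f((\J M)^\star)$ is such a form for some $k$. Taking the union over $k$ shows that $\Sigma$ is defined and bijective. It commutes with $\g$ by \eqref{shift}, and its formula shows that it is natural in $M$. The last statement follows from Theorem \ref{main}.
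\end{proof}

\begin{remark}
The theorem applies to all Whittaker modules, for any character, by Lemma \ref{standard}. It applies to Harish-Chandra modules when $\n_-$ contains the nilradical of an Iwasawa decomposition, see \cite[Ch.~3]{W}. Finite generation cannot be dropped. If $M$ is a simple weight module for $\mathfrak{sl}_2$ on which $x$ acts bijectively, then $\n_-M=M$ but $(x-1)M\neq M$.
\end{remark}

\subsection{Calculation of the adjoints.}
We finish by describing the adjoints of $\oGf$ without reference to $\sigma$ and $\kappa$.

\begin{cor}\label{adjoints}
a) The functor $\J_\lambda$ is both left and right adjoint to $\oGf:\cO'(\lambda)\to\cN^f(\lambda)$. It corresponds to translation out of the wall, and $\oGf\J_\lambda$ is a direct sum of $|W_f\cap W_{[\lambda]}|$ copies of the identity.

b) The restriction of $\oGf$ to $\cO\cap\cO'(\lambda)$ has a left adjoint and a right adjoint. They send $N$ to the largest $\h$-semisimple quotient and to the largest $\h$-semisimple submodule of $\J_\lambda N$, respectively.
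\end{cor}
\begin{proof}
By Proposition \ref{whitwall}, Theorem \ref{main} and uniqueness of left adjoints we have $\J_\lambda\cong\kappa^{-1}(\Theta^\nu_\mu)^r\sigma^{-1}$. So a) follows from the properties of translation functors in Section \ref{secHC}. For b), compose $\J_\lambda$ with the two adjoints of the inclusion of $\cO$ in $\cO'$.
\end{proof}

\end{document}
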